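\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\uG}{{\underline{G}}}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{Short roots and identities with coefficients in compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, the same for every root system, of the theorem of Larsen and Shalev on
conjugates that generate a free subgroup of a simple compact Lie group.
It consists of evaluating a word on a short root subgroup and computing one leading
coefficient in the adjoint representation.
\end{abstract}

\maketitle

Let $G$ be a group and $F_d$ the free group on $x_1,\ldots,x_d$. The elements of $G\ast F_d$
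are called \emph{words with coefficients in $G$}. Substituting elements of $G$ for the $x_j$
turns such a word into a \emph{word map} $G^d\to G$. Larsen and Shalev \cite{LS} proposed the
following two statements. Here and below, simple groups are connected and may have a finite center.

\begin{conj}[Larsen--Shalev]
\label{words}
If $G$ is a centerless simple compact Lie group and $w\in (G\ast F_d)\setminus G$, then the
word map of $w$ takes more than one value.
\end{conj}

\begin{conj}[Larsen--Shalev]
\label{free}
Suppose that the group $G$ of real points of a simple algebraic $\R$-group $\uG$ is compact,
and that $\gamma_1,\ldots,\gamma_r\in G$ lie in different cosets of the center of $G$.
Then for each $d\ge 1$ one can choose $g_1,\ldots,g_d\in G$ so that the $rd$ elements
$\gamma_i g_j\gamma_i^{-1}$ freely generate a free group.
\end{conj}

As they observed, the second statement implies the first. Indeed, by Chevalley's theorem, a simple
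compact Lie group is the group of real points of a simple algebraic $\R$-group. Moving the
coefficients of $w$ to the right gives $w=uc$, where $c\in G$ and $u$ is an ordinary word in
the conjugates $\gamma_i x_j\gamma_i^{-1}$, for some distinct $\gamma_1,\ldots,\gamma_r\in G$.
If $w\notin G$, then $u$ is non-trivial, so $w(g_1,\ldots,g_d)\neq c=w(1,\ldots,1)$.

The main theorem of \cite{LS} is Conjecture~\ref{free} for types $A$, $B$, $E_6$, and $G_2$.
It is proved there by ping-pong in a projective space over $\C((t))$, and the required general
position is checked type by type, by decomposing the endomorphism algebra of a chosen
representation. An earlier ping-pong criterion is due to Tomanov \cite{Tomanov}; see
\cite[\S2.2]{AS}. Recently, Bradford, Ersoy, Schneider, and Thom \cite[\S4]{BEST} deduced
Conjecture~\ref{words} for all types from a theorem of Gordeev \cite{Gordeev} on the
coefficients that must occur in an identity of a simple algebraic group. Their result also
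gives Conjecture~\ref{free}, by the Baire category argument below. The following theorem is
therefore known. Our purpose is to prove it directly, from textbook facts about roots and
$\mathfrak{sl}_2$.

\begin{thm}
\label{main}
Conjecture~\ref{free} is true for every root system.
\end{thm}

Two of the ideas we use are old. Substituting a one-parameter unipotent subgroup into a word
and examining the top coefficient is a familiar device for transvections in classical groups;
see \cite{GM} and \cite{BST}. The importance of root lengths for this problem appears in
\cite{Gordeev}. What keeps the present proof short is that the top coefficient need not have
rank one. We can therefore use the adjoint representation in all types, and general position
comes down to a single formula in $\mathfrak{sl}_2$-theory.
We know the arguments of \cite{GM,Gordeev,Tomanov} only through later accounts, and we claim
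no priority for the individual steps.

Following \cite{LS}, we reduce Theorem~\ref{main} to a statement about complex groups.

\begin{thm}
\label{complex}
Suppose that $\uG$ is any simple algebraic $\C$-group, that
$\gamma_1,\ldots,\gamma_r\in\uG(\C)$, and that $\gamma_i^{-1}\gamma_j$ is semisimple and
non-central whenever $i\neq j$. Then for some $g\in \uG(\C)$, the $r$ elements
$\gamma_i g\gamma_i^{-1}$ freely generate a free group.
\end{thm}

\begin{proof}[Proof that Theorem~\ref{complex} implies Theorem~\ref{main}]
Because $G$ is compact, its elements are semisimple, and $\uG$ remains simple over $\C$.
The center $Z$ of $\uG(\C)$ is finite, the $\gamma_i$ are distinct modulo $Z$, and $G$ is
infinite. We can thus pick $\delta_1,\ldots,\delta_d\in G$, one at a time, so that the $rd$
products $\gamma_i\delta_j$ are distinct modulo $Z$. Looking for $g_j$ of the form
$\delta_j g\delta_j^{-1}$, and using these products in place of the $\gamma_i$, we reduce to
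the case $d=1$.

For $1\neq w\in F_r$, the map
$$g\mapsto w(\gamma_1 g\gamma_1^{-1},\ldots,\gamma_r g\gamma_r^{-1})$$
is holomorphic on the connected manifold $\uG(\C)$, and by Theorem~\ref{complex} it is not
identically $1$. Locally, $G$ sits in $\uG(\C)$ as $\R^n$ does in $\C^n$, so by the identity
theorem, the closed subset of $G$ on which this map equals $1$ has empty interior.
By Baire's theorem, these countably many subsets do not cover $G$.
\end{proof}

It remains to prove Theorem~\ref{complex}. Let $\g$ be the Lie algebra of $\uG(\C)$, let $T$
be a maximal torus, and let $\alpha$ be a root \emph{of minimal length}.
Choose root vectors $e\in\g_\alpha$ and $f\in\g_{-\alpha}$ which, together with $h=[e,f]$,
form an $\mathfrak{sl}_2$-triple, and put $X=\ad e$ and $Y=\ad f$.
Let $m\ge 2$ be the largest eigenvalue of $\ad h$, and let $V\subset\g$ be its eigenspace.

As an $\mathfrak{sl}_2$-module, $\g$ is a direct sum of irreducibles of dimension at most
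$m+1$, and $V$ is spanned by the highest weight vectors of the summands of dimension $m+1$.
Each $v\in V$ satisfies $Xv=0$, $Y^{m+1}v=0$, and $XY^kv=k(m-k+1)Y^{k-1}v$ for $k\ge1$
\cite[\S7.2]{Humphreys}. Hence
\begin{equation}
\label{top}
X^{m+1}=0,\qquad X^m\g=V.
\end{equation}
Moreover, for $v\in V$, the vector $X^mY^kv$ is $(m!)^2v$ if $k=m$ and $0$ otherwise, so
\begin{equation}
\label{sl2}
X^m\exp(cY)\,v=m!\,c^m\,v\qquad (v\in V,\ c\in\C).
\end{equation}
For $\gamma\in\uG(\C)$, we may by \eqref{top} define
$$P(\gamma)=X^m\Ad(\gamma)\big|_V\in\End V.$$
These operators provide a criterion for freeness.

\begin{prop}
\label{leading}
If $P(\gamma_i^{-1}\gamma_j)$ is invertible whenever $i\neq j$, then for all but countably
many $t\in\C$, the $r$ elements $\gamma_i\exp(te)\gamma_i^{-1}$ freely generate a free group.
\end{prop}

\begin{proof}
Write a non-trivial element of $F_r$ as $w=x_{i_1}^{n_1}\cdots x_{i_l}^{n_l}$, with $l\ge 1$,
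$n_s\neq 0$, and $i_s\neq i_{s+1}$. Let $w_t$ be its value at the given elements, and put
$\sigma_s=\gamma_{i_s}^{-1}\gamma_{i_{s+1}}$. Then $\Ad(\gamma_{i_1}^{-1}w_t\gamma_{i_l})$ equals
$$\exp(n_1tX)\Ad(\sigma_1)\exp(n_2tX)\cdots\Ad(\sigma_{l-1})\exp(n_ltX).$$
By \eqref{top}, each exponential is a polynomial in $t$ of degree $m$, and the coefficient of
$t^{ml}$ in the product is $(n_1\cdots n_l)^m/(m!)^l$ times
$$X^m\Ad(\sigma_1)X^m\cdots\Ad(\sigma_{l-1})X^m=P(\sigma_1)\cdots P(\sigma_{l-1})X^m.$$
This operator maps $\g$ onto $V\neq 0$. The product is therefore a non-constant polynomial in
$t$, so $w_t=1$ for only finitely many $t$. As $F_r$ is countable, the proposition follows.
\end{proof}

The next lemma shows that the hypothesis can be arranged for any one pair $(i,j)$.

\begin{lem}
\label{conjugate}
Every non-central semisimple $\gamma\in\uG(\C)$ has a conjugate $\gamma'$ for which
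$P(\gamma')$ is invertible.
\end{lem}

\begin{proof}
We may assume $\gamma\in T$. As $\gamma$ is not central, $\beta(\gamma)\neq1$ for some root $\beta$.
We claim that there is such a root in the orbit of $\alpha$ under the Weyl group $W$.
Suppose that $\beta\notin W\alpha$. The root system is irreducible, so $W\alpha$ spans the
ambient space \cite[\S10.4, Lemma~B]{Humphreys} and contains some $\alpha'$ not orthogonal to
$\beta$. Since $\beta\neq\pm\alpha'$ and $\alpha'$ is no longer than $\beta$, the
Cauchy--Schwarz inequality forces the non-zero integer $2(\alpha',\beta)/(\beta,\beta)$ to be
$\pm1$. Thus $\alpha'$ and its reflection $s_\beta\alpha'$ differ by $\pm\beta$, and they
cannot both be trivial on $\gamma$. This proves the claim.

After conjugating by the normalizer of $T$, we may therefore assume that
$c=1-\alpha(\gamma)^{-1}$ is non-zero. As $\Ad(\gamma)f=\alpha(\gamma)^{-1}f$, we have
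$$\gamma':=\exp(f)\,\gamma\,\exp(-f)=\exp(cf)\,\gamma.$$
Now $\Ad(\gamma)$ fixes $h$, so it restricts to an automorphism of $V$, and \eqref{sl2} gives
\[
P(\gamma')=X^m\exp(cY)\Ad(\gamma)\big|_V=m!\,c^m\Ad(\gamma)\big|_V.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{complex}]
For $i\neq j$, the regular function $a\mapsto\det P(a^{-1}\gamma_i^{-1}\gamma_j a)$ on $\uG$
is non-zero by Lemma~\ref{conjugate}. Since $\uG$ is irreducible, there is a point
$a\in\uG(\C)$ at which none of these finitely many functions vanishes.
Proposition~\ref{leading} then applies to the elements $a^{-1}\gamma_i a$, so
$g=a\exp(te)a^{-1}$ has the required property for all but countably many $t\in\C$.
\end{proof}

We note that a long root cannot in general be used in place of $\alpha$. If $\gamma$ is a
non-central involution in $\mathrm{Sp}_{2n}(\C)$, $n\ge2$, then each $v\in\C^{2n}$ is
orthogonal to $\gamma v$, so every symplectic transvection $g$ commutes with
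$\gamma g\gamma^{-1}$.

\end{document}
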